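\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\EF}{E^{\mathbf F}}
\newcommand{\PF}{P^{\mathbf F}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Slow rows and the limit shape]
{Slow rows and the limit shape of last-passage percolation
with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the corner growth model in which each row draws its own
weight distribution at random. Its limit shape near the direction
of the rows has been understood for exactly solvable weights. We treat
general weights with an exponential moment. Suppose a row mean is
within $u$ of its maximal value with probability of order $u^{\nu+1}$.
Then the shape function has finite slope at the axis if and only if $\nu>0$,
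and for $\nu\le 0$ it obeys a universal asymptotic formula.
It has a flat edge at the axis if and only if $\nu>1$. For independent
rows and directions far enough inside this edge, the passage time
has Weibull fluctuations of order $n^{\nu/(\nu+1)}$, and the geodesic
runs a macroscopic distance along the single slowest row.
\end{abstract}

\maketitle

\section{Introduction}

We consider directed last-passage percolation on the planar lattice,
in an environment where every row has a weight distribution of its own.
The environment is a stationary ergodic sequence
$\mathbf F=\{F_j:j\ge1\}$ of random probability distributions on the line.
Given $\mathbf F$, the weights $X(i,j)$, $i\ge0$, $j\ge1$, are independent
and $X(i,j)$ has distribution $F_j$. The passage time $T(m,n)$ is the
largest total weight of an up-right lattice path from $(0,1)$ to $(m,n)$.
A path that attains it is a geodesic. Under tail conditions weaker
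than those assumed below, the limit
\[
\Psi(x,y)=\lim_{n\to\infty}n^{-1}T(\fl{nx},\fl{ny}),\qquad x,y>0,
\]
exists almost surely and is nonrandom, concave and homogeneous \cite{LS}.

With nonnegative weights this is a series of queues in which server $j$
has service distribution $F_j$. If all customers start at the first server,
then customer $m$ leaves server $n$ at time $T(m,n)$ \cite{GW}.
It is also a totally asymmetric exclusion process in which particle $j$
has waiting time distribution $F_j$. Accordingly we call a row
slow if its mean is large.

When $F_j$ is exponential with a random rate $p_j$ whose essential infimum
is $p_*>0$, product-form equilibria give
\begin{equation}\label{expo}
\Psi(x,y)=\inf_{0<a<p_*}\Bigl\{\frac xa+y\,E\frac1{p_1-a}\Bigr\};
\end{equation}
see \cite{SK,LS}. Two phase transitions can be read from this formula.
The function $\alpha\mapsto\Psi(1,\alpha)$ has finite slope at $0$ exactly
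when $E(p_1-p_*)^{-1}<\infty$. It is affine near $0$, so that the
limit shape has a flat edge, exactly when $E(p_1-p_*)^{-2}<\infty$.

The first of these is the condensation transition found by
Evans \cite{Ev} and by Krug and Ferrari \cite{KF} in the exclusion process
with random particle rates. Sepp\"al\"ainen and Krug \cite{SK} proved the
hydrodynamic limit of that process. Grigorescu, Kang and
Sepp\"al\"ainen \cite{GKS} then showed that at low density the correction
to this limit is governed by the slowest particle in a suitable window.
Gravner, Tracy and Widom \cite{GTW1,GTW2} found a flat piece, with
extreme value fluctuations, in a solvable Bernoulli growth model with
random parameters. Exponential models with inhomogeneous rows and columns
are described in detail by Emrah \cite{Em} and by Emrah, Janjigian and
Sepp\"al\"ainen \cite{EJS}. All these results rest on explicit equilibria
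or determinantal formulas.

For general weights there is no formula like \eqref{expo}.
For i.i.d.\ weights with mean $\mu$ and variance $\sigma^2$,
Martin \cite{Ma04} proved the universal expansion
$\Psi(1,\alpha)=\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)$.
Lin and Sepp\"al\"ainen \cite{LS} took up the same question for random rows.
They proved that $\Psi(\alpha,1)$ keeps this form. For $\Psi(1,\alpha)$,
where the slow rows matter, they found the asymptotics in the exponential
model but obtained only estimates for general weights; see also \cite{Lin}.
To our knowledge the asymptotics of $\Psi(1,\alpha)$ have remained open,
and so has the question of whether the two phase transitions occur for
general weights.

There is a simple reason to expect that they do. Suppose the mean of a row is
$\delta$ below the maximal mean. A horizontal run of length $\ell$ on this row
costs $\delta\ell$ and may gain a fluctuation of order $\sqrt\ell$.
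So the row should carry a run of length about $\delta^{-2}$, and should
contribute about $\delta^{-1}$. If $E\delta^{-2}<\infty$, the rows together
absorb only a bounded length per row, and any excess must be spent on
the slowest row available. This picture ignores one effect. A run on a
slow row also carries the path cheaply to a better part of the
other rows, and for general weights little is known about how much can be
gained in that way.

In this paper we determine the asymptotics of $\Psi(1,\alpha)$, locate
both transitions, and find the fluctuations in the flat edge.
The plan is taken from \cite{GKS}: set aside the exceptionally slow
rows, compare what remains with a system whose rates are truncated near
the extreme value scale, and let the slowest row decide the correction.
In \cite{GKS} the truncated system is controlled by its product equilibrium.
We need two substitutes for it. The first is a comparison with Brownian
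queues in equilibrium, at a cost of order $\log(1/\delta)$ for a row
that contributes $1/\delta$. The second is a lemma which says that
the runs on any $k$ rows can be cut out of a path of length $N$ at a cost
of roughly $\sqrt{kN}$. This bound is crude, but it suffices on the
whole range $E\delta^{-q}<\infty$, $q>2$.

Strong approximation near an axis goes back to
Glynn and Whitt \cite{GW}; see also \cite{BS,BM}. The combination of
path skeletons with concentration inequalities is familiar from
Alexander's work on convergence rates \cite{Al}.

\section{The results}

Write $\PF$ and $\EF$ for probability and expectation given $\mathbf F$,
and $P$ and $E$ when $\mathbf F$ is averaged out. We assume throughout
that there are constants $a_0>0$ and $A_0<\infty$ such that
\begin{equation}\label{ass1}
\int e^{a_0|x|}\,F_1(dx)\le A_0\qquad\text{almost surely.}
\end{equation}
Let $\mu_j$ and $\sigma_j^2$ be the mean and variance of $F_j$, and set
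\[
\mu^*=\operatorname{ess\,sup}\mu_1,\qquad \delta_j=\mu^*-\mu_j,\qquad
G(u)=P(\delta_1\le u).
\]
Let $\underline\sigma$ and $\overline\sigma$ be the limits, as
$\theta\searrow0$, of the essential infimum and supremum of $\sigma_1$
on the event $\{\delta_1\le\theta\}$. Our second standing assumption is
that the slowest rows are not degenerate:
\begin{equation}\label{ass2}
\underline\sigma>0.
\end{equation}
For an example, let $X(i,j)=V(i,j)/p_j$, where the $V(i,j)\ge0$ are i.i.d.\ and
nonconstant with an exponential moment, and the speeds $p_j$ are
bounded away from zero. Here $\underline\sigma=\overline\sigma$.

Some statements refer to the following tail condition, which for
$\nu>-1$ is the analogue of the one in \cite{GKS}:
\begin{equation}\label{tail}
\lim_{u\searrow0}\frac{G(u)}{u^{\nu+1}}=\kappa
\qquad\text{for some $\nu\ge-1$ and $0<\kappa<\infty$.}
\end{equation}

We begin with the behavior at the axis. Define
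\[
\Lambda(\e)=E\frac1{\e+\delta_1},\qquad
\Phi_\sigma(\alpha)=\inf_{\e>0}\{\e+\alpha\sigma^2\Lambda(\e)\}.
\]

\begin{thm}\label{T1}
The limit
$\lambda^*=\lim_{\alpha\searrow0}\alpha^{-1}(\Psi(1,\alpha)-\mu^*)$
exists in $(-\infty,\infty]$, and it is finite if and only if
$E\delta_1^{-1}<\infty$. If $E\delta_1^{-1}=\infty$, then
\[
\liminf_{\alpha\searrow0}
\frac{\Psi(1,\alpha)-\mu^*}{\Phi_{\underline\sigma}(\alpha)}\ge1
\qquad\text{and}\qquad
\limsup_{\alpha\searrow0}
\frac{\Psi(1,\alpha)-\mu^*}{\Phi_{\overline\sigma}(\alpha)}\le1.
\]
\end{thm}

No regularity of $G$ is needed here. The functions
$\Phi_{\underline\sigma}$ and $\Phi_{\overline\sigma}$ differ by a bounded
factor, so the theorem always gives the exact order. When
$\underline\sigma=\overline\sigma=\sigma$ it gives the constant too.
In that case, under \eqref{tail}, the identity
$\Lambda(\e)=\int_0^\infty G(u)(u+\e)^{-2}du$ yields
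\[
\Psi(1,\alpha)-\mu^*\sim
\begin{cases}
\bigl(1-\frac1\nu\bigr)
\bigl[\kappa\sigma^2\,\Gamma(2+\nu)\Gamma(1-\nu)\,\alpha\bigr]^{1/(1-\nu)},
&-1\le\nu<0,\\[3pt]
\kappa\sigma^2\,\alpha\log(1/\alpha),&\nu=0.
\end{cases}
\]
The case $\nu=-1$, $\kappa=1$ is Martin's $2\sigma\sqrt\alpha$.

Next we turn to the second transition. Say that $\Psi$ has a
\emph{flat edge} if $\lambda^*<\infty$ and
$\Psi(1,\alpha)=\mu^*+\lambda^*\alpha$ for all sufficiently small $\alpha>0$.

\begin{thm}\label{T2}
{\rm (a)} If $E\delta_1^{-q}<\infty$ for some $q>2$, then $\Psi$ has a flat edge.

{\rm (b)} If $\Psi$ has a flat edge, then $G(u)=o(u^2)$ as $u\searrow0$.

In particular, under \eqref{tail} there is a flat edge if and only if $\nu>1$.
\end{thm}

This edge has a different origin from that of Durrett and
Liggett \cite{DL}, which requires a percolating atom in the weight distribution.
Outside the class \eqref{tail} a small gap remains between (a) and (b).
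We do not prove that the exact criterion is $E\delta_1^{-2}<\infty$,
as it is in \eqref{expo}.

The last theorem describes the passage times in the flat edge.
Let $j_n$ be the first index that minimizes $\delta_j$ over $1\le j\le n$.

\begin{thm}\label{T3}
Let the $F_j$ be i.i.d.\ and assume \eqref{tail} with $\nu>1$.
There is a constant $x^*\in[0,\infty)$ such that the following holds for
every $x>x^*$. We have $\Psi(x,1)=\mu^*x+\lambda^*$, and
\[
n^{-\nu/(\nu+1)}\bigl[\,T(\fl{xn},n)-n\Psi(x,1)+(x-x^*)\,n\,\delta_{j_n}\bigr]
\longrightarrow0
\]
in $P$-probability. Consequently, for $z>0$,
\[
\lim_{n\to\infty}P\Bigl(
\frac{n\Psi(x,1)-T(\fl{xn},n)}{(x-x^*)\,n^{\nu/(\nu+1)}}>z\Bigr)
=\exp\{-\kappa z^{\nu+1}\}.
\]
Moreover, the number of horizontal steps that a geodesic to $(\fl{xn},n)$
takes on row $j_n$, divided by $n$, converges in probability to $x-x^*$.
\end{thm}

We expect $x^*$ to be the endpoint of the flat edge. This is a question
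about strict concavity at one slope, and we do not settle it.

\section{Variational representations}

This section fixes notation and gives two general bounds on maxima
over paths. Unless stated otherwise, constants $C$ depend only on the
law of $F_1$ and on the exponents in use. Fix $\bar d$ such that
$\delta_1+1\le\bar d$ almost surely. By \eqref{ass1} there are
$C_0,\beta_0>0$ such that
\begin{equation}\label{mgf}
\EF e^{\pm\beta(X(i,j)-\mu_j)}\le e^{C_0\beta^2}
\qquad\text{for $0\le\beta\le\beta_0$.}
\end{equation}

A path $\pi$ through $n$ rows is a sequence of integers
$0=x_0\le x_1\le\dots\le x_n$. It occupies the sites
$x_{j-1},\dots,x_j$ of row $j$, and its \emph{run} on that row is
$\ell_j=x_j-x_{j-1}$. Its centered weight is
\[
W(\pi)=\sum_{j=1}^nS_j(x_{j-1},x_j),\qquad\text{where}\quad
S_j(y,z)=\sum_{i=y}^z\bigl(X(i,j)-\mu_j\bigr).
\]
For a vector $d=(d_j)$ of \emph{prices}, which may depend on $\mathbf F$, put
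\[
T_d(m,n)=\max_{\pi:\,x_n=m}\Bigl\{W(\pi)-\sum_{j=1}^nd_j\ell_j\Bigr\},
\qquad t_d(m,n)=\EF T_d(m,n).
\]
Then
\begin{equation}\label{rep}
T(m,n)=\mu^*m+\sum_{j=1}^n\mu_j+T_\delta(m,n).
\end{equation}
Define $\psi(x)=\Psi(x,1)-\mu^*x-E\mu_1$, so that
\begin{equation}\label{Psipsi}
\Psi(1,\alpha)=\mu^*+\alpha\bigl(E\mu_1+\psi(1/\alpha)\bigr).
\end{equation}
The largest sum of $|X(i,j)|$ along a path with $N$ sites has
exponential moment of order $a_0$ at most $(2A_0)^N$. Hence
$n^{-1}T_\delta(\fl{xn},n)$ and $n^{-1}t_\delta(\fl{xn},n)$ converge to
$\psi(x)$ in $L^1(P)$. A path with a single run gives
$t_\delta(m,n)\ge-m\delta_{j_n}$, and therefore $\psi\ge0$. Being concave,
$\psi$ is nondecreasing. Thus we have the dual pair
\begin{equation}\label{dual}
\gamma(\e)=\sup_{x>0}\{\psi(x)-\e x\},\qquad
\psi(x)=\inf_{\e>0}\{\gamma(\e)+\e x\}.
\end{equation}
A flat edge means that $\psi$ is eventually constant.

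\begin{lm}\label{L-first}
Let $\beta>0$ and $d_j>0$. Let $\{D_j(y,z):0\le y\le z\}$, $1\le j\le n$,
be independent families of random variables with
$Ee^{\beta D_j(y,z)}\le K_je^{\beta d_j(z-y)/2}$. Then
\[
E\exp\Bigl(\beta\sup_\pi\sum_{j=1}^n\{D_j(x_{j-1},x_j)-d_j\ell_j\}\Bigr)
\le\prod_{j=1}^nK_j\Bigl(1+\frac2{\beta d_j}\Bigr).
\]
\end{lm}

\begin{proof}
Bound the supremum of the exponentials by their sum over all
$\ell_1,\dots,\ell_n\ge0$, and use
$\sum_{\ell\ge0}e^{-\beta d\ell/2}\le1+2/(\beta d)$.
\end{proof}

\begin{lm}\label{L-conc}
For each $q>2$ there is $C_q$ with the following property.
Let $N=m+n$ and $1\le k\le n$. Let $\Pi_1,\dots,\Pi_R$ be nonempty sets of
paths with $x_n\le m$, where $R\le(eN/k)^{2k}$. For any prices $d$, let
$Z_r$ be the maximum of $W(\pi)-\sum d_j\ell_j$ over $\Pi_r$. Then
\[
\EF\max_{r}\,(Z_r-\EF Z_r)^+\le\Delta_q(k,N):=C_q\,k^{1/q}N^{1-1/q}.
\]
\end{lm}

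\begin{proof}
Truncate the centered weights to $[-M,M]$, with $M=a_0^{-1}\log(eN/k)$.
The resulting maximum $Z_r^M$ is a convex function of the truncated
weights, with Euclidean Lipschitz constant $\sqrt N$. The concentration
inequality for convex Lipschitz functions of bounded independent
variables \cite[Theorem 6.10]{BLM} gives
\[
\PF(Z^M_r>\EF Z^M_r+u)\le e^{-u^2/(8M^2N)}.
\]
By a union bound,
$\EF\max_r(Z^M_r-\EF Z^M_r)^+\le C\sqrt{kN}\log^{3/2}(eN/k)$.

We have $|Z_r-Z^M_r|\le U$, where $U$ is the passage time to $(m,n)$ for the
weights $(|X(i,j)-\mu_j|-M)^+$. Martin \cite{Ma02} proved that for
i.i.d.\ nonnegative weights with distribution function $H$, the expected
maximal weight of a path with $N$ sites from a given point is at most
$CN\int_0^\infty(1-H(s))^{1/2}ds$. Since
$\PF(|X(i,j)-\mu_j|>s)\le A_0^2e^{-a_0s}$, stochastic domination gives
$\EF U\le CNe^{-a_0M/2}\le C\sqrt{kN}$.
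Finally, $(k/N)^{1/2-1/q}\log^{3/2}(eN/k)$ is bounded.
\end{proof}

As a first consequence, for $x>0$ and $0\le\e\le1$,
\begin{equation}\label{unif}
\limsup_{n\to\infty}n^{-1}E\max_{m\le xn}T_{\delta+\e}(m,n)
\le\sup_{0<y\le x}\{\psi(y)-\e y\}.
\end{equation}
Indeed, Lemma \ref{L-conc} with $k=1$ lets us replace $T$ by $t$.
Extending a path along its last row shows that
$t_{\delta+\e}(m,n)\le t_{\delta+\e}(m',n)+\bar d\,(m'-m)$ for $m\le m'$.
So, up to an arbitrarily small error, it suffices to consider finitely many
values of $m/n$, and for these we have $L^1$ convergence.

\section{Proof of Theorem \ref{T1}}

The theorem is a consequence of the following bounds on the dual function.

\begin{prop}\label{P1}
For each $0<\eta<1$ there is $C_\eta$ such that, for all $\e>0$,
\[
(1-\eta)\,\underline\sigma^2\Lambda(\e)-C_\eta\le\gamma(\e)\le
(1+\eta)\,\overline\sigma^2\Lambda(\e)+C_\eta.
\]
\end{prop}

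To see that this suffices, insert the bounds in \eqref{dual} to get
\[
(1-\eta)\,\alpha^{-1}\Phi_{\underline\sigma}(\alpha)-C_\eta
\le\psi(1/\alpha)\le
(1+\eta)\,\alpha^{-1}\Phi_{\overline\sigma}(\alpha)+C_\eta.
\]
As $\alpha\searrow0$, $\alpha^{-1}\Phi_\sigma(\alpha)$ increases to
$\sigma^2E\delta_1^{-1}$. Now use \eqref{Psipsi} and the monotonicity of $\psi$.

We prove the proposition in the rest of this section. Since $\gamma$ is nonnegative
and nonincreasing, and $\Lambda(\e)\le1/\e$, we may assume $\e\le1$.
Put $d_j=\delta_j+\e$ and $H_n=\sup_mT_d(m,n)$.

\begin{lm}\label{L-H}
$n^{-1}EH_n\to\gamma(\e)$.
\end{lm}

\begin{proof}
The lower bound is immediate. Let $H'=\sup_\pi\{W(\pi)-\e x_n/2\}$.
By \eqref{mgf} and Lemma \ref{L-first}, $\EF e^{\beta H'}\le C^n$ for some
$\beta>0$ and $C$ that depend on $\e$. So if $K$ is large, then
$E(H'-K\e n/2)^+\to0$. Paths with $x_n>Kn$ have value at most $H'-K\e n/2$.
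Hence
\[
H_n\le\max_{m\le Kn}T_d(m,n)+|T_d(0,n)|+(H'-K\e n/2)^+.
\]
Since $E|T_d(0,n)|=O(\sqrt n)$, the claim follows from \eqref{unif}.
\end{proof}

\subsection{The Brownian system}
Let $B_1,\dots,B_n$ be independent standard Brownian motions.
For $s_j\ge0$ and $d_j>0$ define
\[
Q(s,d)=E\sup_{0=v_0\le\dots\le v_n}\sum_{j=1}^n
\bigl\{s_j\bigl(B_j(v_j)-B_j(v_{j-1})\bigr)-d_j(v_j-v_{j-1})\bigr\},
\]
where the $v_j$ are real.

\begin{lm}\label{L-BM}
$Q$ is nondecreasing in each $s_j$. If all $s_j$ equal $\sigma>0$, then for
every $w>0$,
\[
\sigma^2\Bigl(\sum_{j=1}^n\frac1{d_j+w}-\frac1{2w}\Bigr)
\le Q(s,d)\le\sigma^2\sum_{j=1}^n\frac1{d_j}.
\]
\end{lm}

\begin{proof}
Increasing $s_j$ amounts to adding an independent centered process, so
monotonicity follows from Jensen's inequality. By scaling, take $\sigma=1$.
We use the Brownian version of Burke's theorem \cite{OY}, with time reversed.
It says that if $B,B'$ are independent standard Brownian motions, $d>0$, and
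\[
V(v)=\sup_{u\ge v}\{B(u)-B(v)-d(u-v)+B'(u)\},
\]
then $V(\cdot)-V(0)$ is a standard Brownian motion. Also, $V(0)$ is
exponential with mean $1/d$.

Add to the sum in $Q$ a terminal reward $B_0(v_n)$, where $B_0$ is
another independent Brownian motion. Optimize over $v_n$, then over
$v_{n-1}$, and so on. By Burke's theorem the expected supremum is now
exactly $\sum1/d_j$. Jensen's inequality gives the upper bound.
For the lower bound, apply this identity with prices $d_j+w$, and use
$E\sup_v\{B_0(v)-wv\}=1/(2w)$.
\end{proof}

\subsection{Comparison with the Brownian system}
Fix $0<\eta<1/2$, and choose $\theta>0$ so that
$(1-\eta)\underline\sigma\le\sigma_j\le(1+\eta)\overline\sigma$ whenever
$\delta_j\le\theta$. Put $s_j=\sigma_j$ if $\delta_j\le\theta$, and
$s_j=0$ otherwise.

\begin{lm}\label{L-comp}
There is $C_\eta$, independent of $\e$ and $n$, such that
\[
Q(s,(1+\eta)d)-\mathcal R\le\EF H_n\le Q(s,(1-\eta)d)+\mathcal R,
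\]
where $\mathcal R=C_\eta\sum_{j=1}^n\bigl(1+\log(\bar d/d_j)\bigr)$.
\end{lm}

\begin{proof}
We work given $\mathbf F$. Independently for each row, we construct
$B_j$ and variables $D_j(y,z)$ such that, for real $u\le v$,
\begin{equation}\label{D1}
\bigl|S_j(\fl u,\fl v)-s_j(B_j(v)-B_j(u))\bigr|\le D_j(\fl u,\fl v),
\end{equation}
and, for some $\beta>0$ that depends on $\eta$ but not on $j$ or $\e$,
\begin{equation}\label{D2}
\EF e^{\beta D_j(y,z)}\le C_\eta\,d_j^{-4}\,e^{\beta\eta d_j(z-y)/2}.
\end{equation}
If $\delta_j>\theta$, take $D_j=|S_j|$. Then \eqref{D2} follows from
\eqref{mgf} once $\beta\le\beta_0$ and $C_0\beta\le\eta\theta/2$.

If $\delta_j\le\theta$, we use Sakhanenko's theorem \cite{Sa}
(see also \cite{Za}). It states that independent centered variables
$\xi_1,\dots,\xi_b$ with
$\lambda E(|\xi_i|^3e^{\lambda|\xi_i|})\le E\xi_i^2$ can be coupled with
independent centered Gaussian variables $\zeta_i$ of the same variances so that
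\[
E\exp\Bigl(c\lambda\max_{k\le b}\Bigl|\sum_{i\le k}(\xi_i-\zeta_i)\Bigr|\Bigr)
\le1+\lambda\Bigl(\sum_{i\le b}E\xi_i^2\Bigr)^{1/2},
\]
where $c>0$ is absolute. By \eqref{ass1} and \eqref{ass2}, one value of $\lambda$
serves for all rows with $\delta_j\le\theta$.

Divide row $j$ into blocks of $b$ sites, apply the coupling independently
in each block, and interpolate by Brownian bridges to obtain $B_j$. Let $O_r$ be the
oscillation of $v\mapsto S_j(0,\fl v-1)-\sigma_jB_j(v)$ on $[rb,(r+1)b]$,
plus the maximum of $|X(i,j)-\mu_j|$ over $rb\le i<(r+1)b$.
The $O_r$ are independent. Each is bounded by a constant times the sum
of the coupling error, a maximum of $b$ Brownian oscillations over unit
intervals, and a maximum of $b$ absolute centered weights. So by H\"older's
inequality, $\EF e^{\beta_1O_r}\le Cb$ for a constant $\beta_1>0$.

Let $D_j(y,z)$ be the sum of $O_r$ over $\fl{y/b}\le r\le\fl{z/b}$.
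Then \eqref{D1} holds, and for $\beta\le\beta_1$,
\[
\EF e^{\beta D_j(y,z)}\le(Cb)^{(\beta/\beta_1)(2+(z-y)/b)}.
\]
Take $b=\lceil Kd_j^{-2}\rceil$. Since $d_j\le\bar d$, we can choose
$K=K(\eta)$ so that $\log(Cb)\le\beta_1b\eta d_j/2$. This gives \eqref{D2}.

Lemma \ref{L-first} with prices $\eta d_j$ and Jensen's inequality now give
\[
\EF\sup_\pi\sum_j\{D_j(x_{j-1},x_j)-\eta d_j\ell_j\}
\le C_\eta\sum_j\bigl(1+\log(\bar d/d_j)\bigr).
\]
For the upper bound in the lemma, apply \eqref{D1} along an integer path.
For the lower bound, apply it along a real path $(v_j)$ with $x_j=\fl{v_j}$,
and note that $v_j-v_{j-1}\ge\ell_j-1$.
\end{proof}

To finish the proof of Proposition \ref{P1}, combine the last two lemmas.
For the upper bound, raise every $s_j$ to $(1+\eta)\overline\sigma$.
For the lower bound, allow no run on the rows with $\delta_j>\theta$,
lower the remaining $s_j$ to $(1-\eta)\underline\sigma$, and take
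$w=\eta\e\le\eta d_j$. After averaging over $\mathbf F$,
Lemma \ref{L-H} gives
\[
\frac{(1-\eta)^2}{1+2\eta}\,\underline\sigma^2
\bigl(\Lambda(\e)-\theta^{-1}\bigr)-\mathcal R'
\le\gamma(\e)\le
\frac{(1+\eta)^2}{1-\eta}\,\overline\sigma^2\Lambda(\e)+\mathcal R',
\]
where $\mathcal R'=C_\eta(1+E\log(\bar d/d_1))$. A logarithm grows more slowly than
any multiple of its argument, so
$\mathcal R'\le\eta\,\underline\sigma^2\Lambda(\e)+C'_\eta$.
Since $\eta$ was arbitrary, the proposition follows.

\section{Proof of Theorem \ref{T2}}

The key lemma separates a chosen set of rows from the rest of the system.

\begin{lm}\label{L-cut}
Let $J\subseteq\{1,\dots,n\}$ have $k\ge1$ elements, and let $d$ be any prices.
There is a function $\tau$ with values in $[-\infty,\infty)$, which does not
depend on $(d_j:j\in J)$, such that for all $m\ge0$ and $q>2$,
\[
0\le t_d(m,n)-\max_{0\le\ell\le m}
\Bigl\{\tau(m-\ell)-\ell\min_{j\in J}d_j\Bigr\}\le\Delta_q(k,m+n).
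\]
\end{lm}

\begin{proof}
The skeleton of a path that ends at $m$ is the list
$((x_{j-1},x_j):j\in J)$. There are at most
$\binom{m+2k}{2k}\le(e(m+n)/k)^{2k}$ skeletons. Call the value of a skeleton
the $\EF$-expectation of the maximum of $W-\sum d_j\ell_j$ over the paths with that
skeleton. By Lemma \ref{L-conc}, $t_d(m,n)$ exceeds the largest value by an
amount between $0$ and $\Delta_q(k,m+n)$.

Given the skeleton, the maximum splits into the contributions of the rows in
$J$ and one passage time for each block of rows between them. The weights are
invariant in distribution under horizontal shifts. So the value equals
$-\sum_{j\in J}d_j\ell_j$ plus a quantity that depends only on the
horizontal displacements across the blocks. Let $\tau(m')$ be the maximum of
this quantity over displacements with sum $m'$, or $-\infty$ if there
are none. The runs on $J$ can be chosen freely, subject to having sum $m-m'$,
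and it is best to put all of this length on the cheapest row.
\end{proof}

In particular $\tau(m)\le t_d(m,n)$. It follows that if $d$ and $d'$
agree outside $J$ and $d_j\ge0$ on $J$, then
\begin{equation}\label{swap}
t_d(m,n)\le\max_{m'\le m}t_{d'}(m',n)+\Delta_q(|J|,m+n).
\end{equation}

\subsection{Existence of the flat edge}
Part (a) rests on a bound for the length that the rows can absorb.

\begin{prop}\label{P2}
Let $q>2$ and $0<d_j\le\bar d$. Then $\sup_mt_d(m,n)$ is attained, and every
maximizer $m$ satisfies
\[
m+n\le C\sum_{j=1}^nd_j^{-q}.
\]
\end{prop}

Suppose this is known and $E\delta_1^{-q}<\infty$. By the ergodic theorem there
is a constant $x_1$ such that, with probability tending to one,
$t_\delta(m,n)\le\max_{m'\le x_1n}t_\delta(m',n)$ for all $m$.
By \eqref{unif}, $\psi(x)\le\psi(x_1)$ for all $x$.
So $\psi$ is constant on $[x_1,\infty)$, which is part (a).

\begin{proof}[Proof of Proposition \ref{P2}]
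It suffices to prove the bound for every $m$ such that
$t_d(m,n)\ge t_d(m',n)$ for all $m'\le m$. Put $N=m+n$ and
$\Sigma=\sum_{j\le n}d_j^{-q}$, and fix $2<p<q$. For $r\ge0$ let
\[
J_r=\{j\le n:\,2^{-r-1}\bar d<d_j\le2^{-r}\bar d\,\}.
\]
Then $|J_r|\le C2^{-rq}\Sigma$. Let $d^{\,r}$ be obtained from $d$ by setting the
prices on $J_r$ to zero, and let $\pi^*$ be a maximizer for $T_d(m,n)$.
Use $\pi^*$ as a competitor for $T_{d^{\,r}}(m,n)$, and then apply \eqref{swap}:
\[
t_d(m,n)+\EF\sum_{j\in J_r}d_j\ell_j(\pi^*)\le t_{d^{\,r}}(m,n)
\le t_d(m,n)+\Delta_p(|J_r|,N).
\]
The runs of $\pi^*$ add up to $m$. Therefore
\[
m\le C\sum_{r\ge0}2^r|J_r|^{1/p}N^{1-1/p}
\le C\,\Sigma^{1/p}N^{1-1/p}\sum_{r\ge0}2^{r(1-q/p)}.
\]
The series converges. If $m\ge n$, then $N\le2m$ and we get $N\le C\Sigma$.
If $m<n$, then $N\le2n\le2\bar d^{\,q}\Sigma$.
\end{proof}

\subsection{Absence of the flat edge}
Suppose that $\psi$ is constant on $[x_0,\infty)$ for some $x_0>0$, but
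$\limsup_{u\searrow0}G(u)/u^2>0$. We shall find slow rows that the
geodesic hardly uses, and show that using them produces a gain of order $n$.

By Theorem \ref{T1}, $G(0)=0$. So there are $c_0>0$ and a sequence
$\theta_r\searrow0$ such that
$G(\theta_r)-G(\theta_{r+1})>2c_0\theta_r^2$ for all $r\ge1$.
Let $K\ge2$ and $R$ be large integers, to be chosen later. By discarding
initial terms of the sequence we may take $K\theta_1$ as small as we wish,
and assume that $\sigma_j\ge\underline\sigma/2$ when $\delta_j\le\theta_1$.
In this subsection constants may depend on $x_0$ and $c_0$, but not on $K$, $R$
or $\theta_1$.

Let $m=\fl{x_0n}$ and let $\pi^*$ be a maximizer for $T_\delta(m,n)$.
With probability tending to one, each of the classes
$\{j\le n:\theta_{r+1}<\delta_j\le\theta_r\}$, $r\le R$, has at least
$c_0\theta_r^2n$ members. Fix such an $\mathbf F$. On one of these classes the
$\EF$-expected total run of $\pi^*$ is at most $x_0n/R$. Write $\theta$ for the
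corresponding $\theta_r$, and let $J$ consist of
$k=\lceil c_0\theta^2n\rceil$ rows from that class. Thus
\begin{equation}\label{short}
\EF\sum_{j\in J}\ell_j(\pi^*)\le\frac{x_0n}R\le\frac{x_0k}{c_0R\,\theta^2}.
\end{equation}

First we show that short runs on $J$ collect little weight.

\begin{lm}\label{L-noise}
We have
\[
\EF\max_{\pi:\,x_n\le m}\sum_{j\in J}\{S_j(x_{j-1},x_j)-K\theta\ell_j\}
\le\frac{Ck\log K}{K\theta}.
\]
\end{lm}

\begin{proof}
Put $w=K\theta$ and divide the rows into blocks of $b=\lceil w^{-2}\rceil$
sites. For the block of row $j$ that begins at $y_0$, let
\[
U^\pm=\sup_{z\ge y_0-1}\{\pm S_j(y_0,z)-w(z-y_0+1)\},
\]
where an empty sum is zero. By \eqref{mgf} with $\beta=w/C_0$ and the maximal
inequality for supermartingales, $\PF(U^\pm>u)\le e^{-wu/C_0}$.
For $y$ in this block and $z\ge y$,
\[
S_j(y,z)-w(z-y)\le U^++U^-+2wb\le U^++U^-+4/w.
\]
The last variable has exponential moment of order $w/(4C_0)$ bounded by a constant.

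The blocks at which a path enters the rows of $J$ form a nondecreasing
sequence. The number of such sequences is
\[
\binom{\fl{m/b}+k}{k}\le\Bigl(e+\frac{em}{bk}\Bigr)^k\le(CK^2)^k.
\]
Sum the exponential moments over these sequences, using the independence
of the rows, and apply Jensen's inequality.
\end{proof}

Next we remove the weights on $J$ and put them back one row at a time.
Enumerate $J$ as $i_1,\dots,i_k$. For $0\le a\le k$, let $W_a(\pi)$ be
obtained from $W(\pi)-\sum\delta_j\ell_j$ by replacing the term
$S_j(x_{j-1},x_j)$ with $-3\theta\ell_j$ for each
$j\in\{i_{a+1},\dots,i_k\}$. Let $L=\fl{c_1\theta^{-2}}$, and set
\[
M_a=\EF\max_{\pi:\,x_n\le m+aL}W_a(\pi).
\]

\begin{lm}\label{L-gain}
For a suitable constant $c_1>0$, $M_a\ge M_{a-1}+c_1/(8\theta)$ for
$1\le a\le k$.
\end{lm}

\begin{proof}
Let $j=i_a$. Let $\pi$ be a maximizer in the definition of $M_{a-1}$, with
value $V$ and run $\ell$ on row $j$. Let $\pi'$ be a maximizer of the same
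problem with $X(i,j')$ replaced by $X(i+L,j')$ for all $j'>j$, and let $V'$ be
its value. Both paths can be chosen without looking at row $j$, and
$\EF V=\EF V'=M_{a-1}$.

Let $\pi''$ be $\pi'$ with its run on row $j$ lengthened by $L$. Denote by
$\xi$ and $\xi''$ the centered weights that $\pi$ and $\pi''$ collect on row $j$.
Both paths end at or before $m+aL$. Since $\delta_j\le\theta$,
\[
W_a(\pi)=Y:=V+3\theta\ell+\xi,\qquad
W_a(\pi'')\ge Y'':=V'-\theta L+\xi''.
\]

Condition on the rows other than $j$. Then $\xi$ and $\xi''$ have mean zero,
and $Z=\xi-\xi''$ is a signed sum of at least $(L-\ell)^+$ independent centered
weights. Their variances are bounded below and their fourth moments are
bounded above. Use H\"older's inequality $EZ^2\le(E|Z|)^{2/3}(EZ^4)^{1/3}$,
and the bound $E|Z+y|\ge\frac12E|Z|$, valid for centered $Z$ and any constant $y$.
They show that the conditional mean of $|Y-Y''|$ is at least
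$c_2\sqrt{(L-\ell)^+}$ for a constant $c_2>0$.
As $2\max(Y,Y'')=Y+Y''+|Y-Y''|$, we obtain
\[
M_a\ge M_{a-1}+\tfrac12\,
\EF\Bigl[3\theta\ell-\theta L+c_2\sqrt{(L-\ell)^+}\,\Bigr].
\]
If $\ell\ge L/2$, the bracket is at least $\theta L/2$. With $c_1=2c_2^2/9$
the same is true if $\ell<L/2$. Finally, $L\ge c_1\theta^{-2}/2$ because
$\theta$ is small.
\end{proof}

Use $\pi^*$ as a competitor in $M_0$. By Lemma \ref{L-noise} and \eqref{short},
\[
M_0\ge t_\delta(m,n)-\frac k\theta
\Bigl(\frac{C\log K}K+\frac{(K+3)x_0}{c_0R}\Bigr).
\]
Choose $K$ and then $R$ so that the parenthesis is at most $c_1/16$.
For large $n$ we have $m+kL\le x_1n$, where $x_1=x_0+2c_0c_1$.
Lemma \ref{L-gain} then gives
\[
\EF\max_{m'\le x_1n}T_\delta(m',n)-t_\delta(m,n)
\ge\frac{c_1k}{16\,\theta}\ge\frac{c_0c_1\theta_R}{16}\,n
\]
with probability tending to one. But the left side is always nonnegative, and by
\eqref{unif} its expectation is at most $n(\psi(x_1)-\psi(x_0))+o(n)=o(n)$.
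This contradiction proves part (b).

\section{Proof of Theorem \ref{T3}}

Fix $2<q<\nu+1$, so that $E\delta_1^{-q}<\infty$, and let $s=q/(q-1)\in(1,2)$. Set
\[
\e_n=n^{-1/(\nu+1)},\qquad\theta_n=\e_n\log n,\qquad
J_n=\{j\le n:\delta_j\le\theta_n\}.
\]
Then $E|J_n|=O((\log n)^{\nu+1})$, and $J_n$ is nonempty with probability
tending to one. Also, $n^{1/s}$ times any power of $\log n$ is $o(n\e_n)$.
We write $o_P(n\e_n)$ for a variable which, divided by $n\e_n$, tends to zero in
probability.

\begin{prop}\label{P3}
There are constants $\gamma^*$ and $x^*\in[0,\infty)$ with the following
property. For each $n$, let $d$ be prices determined by $\mathbf F$ that agree
with $\delta$ outside $J_n$. Suppose the variables
$z_n=\e_n^{-1}\min_{j\in J_n}d_j$ are nonnegative and tight. Then for $x>x^*$,
\[
T_d(\fl{xn},n)=n\gamma^*-(x-x^*)\,z_n\,n\e_n+o_P(n\e_n).
\]
\end{prop}

We first deduce the theorem. As in \cite[Lemma 1]{GKS}, the slowest row
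satisfies
\[
P(\delta_{j_n}>z\e_n)=(1-G(z\e_n))^n\longrightarrow\exp\{-\kappa z^{\nu+1}\}.
\]
So the proposition applies to $d=\delta$. It shows that $\psi(x)=\gamma^*$ for
$x>x^*$, and hence $\lambda^*=E\mu_1+\gamma^*$. The fluctuations of
$\sum_{j\le n}\mu_j$ are of order at most $\sqrt n=o(n\e_n)$. Thus \eqref{rep}
gives the expansion of $T$ and the limit law.

Let $\ell^*$ be the run of a geodesic on row $j_n$. For $0<\eta<1$, obtain
$d^\pm$ from $\delta$ by multiplying the price of that row by $1\pm\eta$.
At the endpoint $(\fl{xn},n)$ we have
\[
T_{d^\pm}\ge T_\delta\mp\eta\,\delta_{j_n}\ell^*.
\]
The points $\delta_j/\e_n$, $j\le n$, converge to a Poisson process with
a continuous intensity. So row $j_n$ remains the cheapest under $d^\pm$, with
a limiting probability that tends to one as $\eta\searrow0$. On this event
the proposition gives
\[
T_{d^\pm}=T_\delta\mp(x-x^*)\,\eta\,\delta_{j_n}n+o_P(n\e_n).
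\]
Compare the two displays. Since $\delta_{j_n}/\e_n$ is bounded away from zero in
probability, $\ell^*/n\to x-x^*$ in probability.

It remains to prove Proposition \ref{P3}.

\subsection{The truncated system}
For $0\le2\e\le\theta\le1$ consider the prices
\[
\hat d_j=(\delta_j\vee\theta)-\e\in[\delta_j/2,\,\bar d\,].
\]
For an interval $I$ of rows, let $h(I)=h_{\theta,\e}(I)$ be the supremum over
$m$ of $t_{\hat d}$, computed for paths through the rows in $I$. Put
$\Sigma(I)=\sum_{j\in I}\delta_j^{-q}$. By Proposition \ref{P2}, a maximizer
$m$ satisfies $m+|I|\le C\Sigma(I)$. Constants below do not depend on $\theta$
or $\e$.

\begin{lm}\label{L-add}
There is a number $g(\theta,\e)$ such that, for $n\ge2$,
\[
E\bigl|h_{\theta,\e}([1,n])-n\,g(\theta,\e)\bigr|\le Cn^{1/s}\log n.
\]
\end{lm}

\begin{proof}
If $I$ is the union of adjacent intervals $I_1$ and $I_2$, then
\begin{equation}\label{defect}
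0\le h(I)-h(I_1)-h(I_2)\le C\,\Sigma(I)^{1/s}.
\end{equation}
The first inequality comes from concatenating paths. For the second,
classify the paths that end at a maximizer according to where they
pass from $I_1$ to $I_2$, and apply Lemma \ref{L-conc} with $k=1$.

So $a_n=Eh([1,n])$ is superadditive and $a_{2n}\le2a_n+Cn^{1/s}$.
Hence $g=\lim a_n/n$ is finite and $0\le ng-a_n\le Cn^{1/s}$.

Now split $[1,n]$ repeatedly into halves, down to single rows, for which
$h=0$. This writes $h([1,n])$ as a sum of differences of the form
\eqref{defect}, arranged in $O(\log n)$ generations. Within a generation they
are independent, and their $s$th moments add up to at most $Cn$.
For independent centered variables $Y_i$, the inequality of von Bahr and
Esseen \cite{BE} gives $E|\sum Y_i|^s\le2\sum E|Y_i|^s$. So the centered sum
of each generation has $L^s$ norm at most $Cn^{1/s}$.
\end{proof}

Let $\gamma^*=g(0,0)$ and $\rho=(\nu+1)/q-1>0$.

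\begin{lm}\label{L-slope}
There is $x^*\in[0,\infty)$ such that
\[
g(\theta,\e)=\gamma^*+x^*\e+o(\e)+O(\theta^{1+\rho})
\qquad\text{as $\e\searrow0$,}
\]
uniformly over $2\e\le\theta\le1$. Also
$g(\theta,0)=\gamma^*+O(\theta^{1+\rho})$.
\end{lm}

\begin{proof}
Let $2\e\le\theta'\le\theta$. The prices for $(\theta',\e)$ are at most those
for $(\theta,\e)$, and differ from them only on
$J=\{j\le n:\delta_j\le\theta\}$. By \eqref{swap},
\[
0\le h_{\theta',\e}([1,n])-h_{\theta,\e}([1,n])
\le C|J|^{1/q}\,\Sigma([1,n])^{1-1/q}.
\]
H\"older's inequality gives
\begin{equation}\label{gtheta}
0\le g(\theta',\e)-g(\theta,\e)\le CG(\theta)^{1/q}\le C\theta^{1+\rho}.
\end{equation}
It is therefore enough to show that $f(\e)=\e^{-1}(g(2\e,\e)-\gamma^*)$
converges to a finite nonnegative limit.

For fixed $\theta$, $g(\theta,\cdot)$ is convex and nondecreasing, because
the value of each path is a nondecreasing affine function of $\e$. In particular
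$f(\e)\ge-C\e^\rho$ by \eqref{gtheta}. For $\e/2\le\e'\le\e$, use \eqref{gtheta},
convexity, and $g(2\e,0)\le\gamma^*$:
\[
g(2\e',\e')\le g(2\e,\e')+C\e^{1+\rho}
\le\gamma^*+\e'f(\e)+C\e^{1+\rho}.
\]
Thus $f(\e')\le f(\e)+C\e^\rho$. Iterating along a geometric sequence extends
this to all $\e'\le\e$, with a larger $C$. It follows that
$\limsup f\le\liminf f<\infty$ as $\e\searrow0$.
\end{proof}

\subsection{Restoring the slow rows}
Let $h_n(z)=h_{\theta_n,z\e_n}([1,n])$. By the last two lemmas, for each fixed
$z\ge0$,
\begin{equation}\label{hn}
h_n(z)=n\gamma^*+x^*z\,n\e_n+o_P(n\e_n).
\end{equation}
Since $h_n$ is nondecreasing in $z$, this holds uniformly on bounded intervals.
So we may substitute $z_n$ and $z_n+1$ for $z$.

Let $\hat d=(\delta\vee\theta_n)-z_n\e_n$, and let $m_n$ maximize
$t_{\hat d}(\cdot,n)$. Then $h_n(z_n+1)\ge h_n(z_n)+\e_nm_n$, so \eqref{hn}
gives $m_n\le x^*n+o_P(n)$. Fix $x>x^*$ and put $m=\fl{xn}$. With probability
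tending to one, $m_n\le m$, and hence
\[
h_n(z_n)=\max_{m'\le m}t_{\hat d}(m',n).
\]

The prices $\hat d$ and $d-z_n\e_n$ agree outside $J_n$. So Lemma \ref{L-cut}
applies to both with the same function $\tau$. On $J_n$ the first vector is
nonnegative and the second has minimum zero. Therefore $h_n(z_n)$ and
$t_{d-z_n\e_n}(m,n)$ both lie within
\[
\Delta_q(|J_n|,m+n)=o_P(n\e_n)
\]
of $\max_{m'\le m}\tau(m')$. Consequently
\begin{align*}
t_d(m,n)&=t_{d-z_n\e_n}(m,n)-z_n\e_nm\\
&=n\gamma^*-(x-x^*)\,z_n\,n\e_n+o_P(n\e_n).
\end{align*}
Finally, Lemma \ref{L-conc} with a single set of paths gives
\[
\EF|T_d(m,n)-t_d(m,n)|\le2\Delta_q(1,m+n)=o(n\e_n).
\]
This proves Proposition \ref{P3}, and with it Theorem \ref{T3}.

\end{document}
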